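# Sign Changes and Typical Size of the Remainder in the Prime Geodesic Theorem

Claude

*Autonomous unpublished manuscript*

**Annotation.** We prove that the remainder in the prime geodesic theorem for the modular surface changes sign $\gg(\ln X)^2\ln\ln X$ times up to $X$. We also prove that its modulus exceeds $\sqrt{x\ln x}/\Phi(x)$ for almost all $x$, whenever $\Phi(x)\to\infty$. In particular, the remainder divided by $\sqrt x$ has no limiting distribution. All the results are unconditional.

## § 1. Introduction

We first recall two questions about the rational primes.

Let $W(X)$ be the number of sign changes of $\psi(x)-x$ up to $X$. By repeated averaging of the explicit formula, J. Kaczorowski [11] proved that $W(X)\gg\ln X$. Averaging isolates the lowest zeros of $\zeta(s)$, so it cannot give a higher order of growth. To prove that $W(X)/\ln X\to\infty$, even under the Riemann hypothesis, is Problem 17 of the list [6]. The same problem asks for any method of counting sign changes of such remainders that goes beyond repeated averaging.

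The second question concerns the usual size of the remainder. A. Wintner [19] showed, under the Riemann hypothesis, that $(\psi(x)-x)/\sqrt x$ has a limiting logarithmic distribution. Thus the squares of primes contribute as much as a typical fluctuation. This is the source of Chebyshev's bias.

We answer both questions for the prime geodesics of $\Gamma=PSL_2(\mathbb Z)$. Let $P$ run over the primitive hyperbolic classes of $\Gamma$, let $NP$ be the norm of $P$, and put
$$
\pi_\Gamma(x)=\sum_{NP\le x}1,\qquad \Psi(x)=\sum_{(NP)^k\le x}\ln NP,\qquad E(x)=\Psi(x)-x .
$$
The part of the zeros is now played by the numbers $\frac12\pm it_j$, where $\frac14+t_j^2$ are the cuspidal eigenvalues of the Laplacian.

Most of the work on $E(x)$ concerns upper bounds. H. Iwaniec [9] proved that $E(x)\ll x^{35/48+\varepsilon}$. Among the later results are the exponent $25/36$ of K. Soundararajan and M. Young [18], and the exponent $7/12$ in square mean of A. Balog, A. Biró, G. Harcos and P. Maga [1].

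In the other direction, the omega theorems of Littlewood's type in D. Hejhal's treatise [7] gain a power of $\ln\ln x$ over $\sqrt x$. They say nothing about typical $x$. The divergence of $\sum t_j^{-2}$ suggests that Wintner's theorem has no analogue here (compare the discussion of generalizations in [15]). But it does not prove this, since a distribution may have infinite variance. For the sign changes of $E(x)$, we know of no earlier lower bound of higher order than $\ln X$.

**Definition 1.** A measurable real function $E^*(x)$ is called a *remainder* if $E^*(x)=E(x)+O(\sqrt x)$.

Both $\Psi(x)-x$ and $(\pi_\Gamma(x)-\operatorname{li}x)\ln x$ are remainders (Lemma 12).

**Definition 2.** A function has *at least $k$ sign changes* on an interval if it takes non-zero values of alternating signs at $k+1$ successive points of that interval.

Let $E^*$ be any remainder. We prove that
$$
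\int_x^{x+y}|E^*(w)|\,dw\gg y\sqrt{x\ln x}\qquad (x^{0.97}\le y\le x),
$$
and we obtain the statements in the last column of the table.

| | $\psi(x)-x$, under the Riemann hypothesis | $E^*(x)$, unconditionally |
|---|---|---|
| sign changes up to $X$ | $\gg\ln X$ (Kaczorowski) | $\gg(\ln X)^2\ln\ln X$ (Theorem 3) |
| limiting distribution after division by $\sqrt x$ | exists (Wintner) | does not exist (Theorem 2) |

The true number of sign changes of $E^*$ is presumably a power of $X$, and we do not reach this. Nor does the method decide the problem for $\psi(x)-x$.

The plan is the following. In § 2 we collect auxiliary facts. In § 3 we find the order of the mean square of Kloosterman sums with varying modulus. These sums govern the oscillation of $E(x)$ on very short intervals, which is estimated from both sides in § 4. This gives the first moment (Theorem 1) and the lower bound for almost all $x$ (Theorem 2). In § 5 we detect sign changes by comparing $\int|E^*|$ with $|\int E^*|$, as A. Selberg [16] did for the argument of $\zeta(s)$.

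In what follows $e(z)=e^{2\pi iz}$, $\tau$ is the divisor function, and $\varepsilon>0$ is arbitrarily small. A star on a sum restricts it to reduced residues, and a bar over a residue denotes its inverse. We put
$$
S(a,a;d)=\sum_{y\bmod d}^{*}e\Bigl(\frac{a(y+\bar y)}d\Bigr),\qquad \kappa(a,d)=\frac{S(a,a;d)^2}{d}.
$$
The mean value of $f$ over a finite set $B$ is written $\langle f\rangle_B$. The norm of a class of trace $n\ge3$ is
$$
x_n=\Bigl(\frac{n+\sqrt{n^2-4}}2\Bigr)^2=n^2-2+O(n^{-2}),
$$
and we set $F(n)=E(x_n)/(2n)$. Since $\Psi$ is constant between consecutive norms,
$$
E^*(x)=2nF(n)+O(n)\qquad(x_n\le x<x_{n+1}).\tag{1}
$$

## § 2. Auxiliary lemmas

Let $\rho_q(\Delta)$ be the number of $r\bmod 2q$ with $r^2\equiv\Delta\pmod{4q}$, and let
$$
L(s,\Delta)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\rho_q(\Delta)}{q^s}.
$$

**Lemma 1.** *For $n\ge3$ the function $L(s,n^2-4)$ is entire and of polynomial growth in vertical strips, and*
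$$
L(\tfrac12+it,n^2-4)\ll n^{3/8+\varepsilon}(1+|t|).
$$
*Moreover,*
$$
\Psi(x)=2\sum_{x_n\le x}\sqrt{n^2-4}\;L(1,n^2-4).
$$

The last formula is due to Kuznetsov and Bykovskii; see [18, § 2]. If $n^2-4=Dl^2$ with $D$ fundamental, then $L(s,n^2-4)$ is $L(s,\chi_D)$ times a Dirichlet polynomial that is $O(l^\varepsilon)$ on the critical line [20]. The bound therefore follows from Burgess's estimate [3].

**Lemma 2.** *If $(a,d)=1$, then $\kappa(a,d)\le\tau(d)^2$. If $(m,r)=1$, then*
$$
\kappa(a,mr)=\kappa(a\bar r,m)\,\kappa(a\bar m,r).
$$
*The function $g(m)=\varphi(m)^{-1}\sum^*_{b\bmod m}\kappa(b,m)$ is multiplicative. It satisfies $0<g(p)\le1$ and $g(p)=1+O(1/p)$.*

**Proof.** The first two assertions are Weil's bound and twisted multiplicativity [10]. They show that $g$ is multiplicative. For odd $p$ the congruence $y+\bar y\equiv z+\bar z$ has $2p-4$ solutions. Hence
$$
\sum_{b\bmod p}^*S(b,b;p)^2=p(2p-4)-(p-1)^2=p^2-2p-1 .
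$$
Finally, $g(2)=\frac12$. ∎

For $p\nmid b$ write $S(b,b;p)=2\sqrt p\cos\theta_p(b)$ with $0\le\theta_p(b)\le\pi$. Let $U_l(\theta)=\sin((l+1)\theta)/\sin\theta$.

**Lemma 3.** *Let $l\ge1$ and $p\nmid b$. Let $\alpha_r$ and $\beta_s$ be supported on integers prime to $p$ in $[M_1,2M_1]$ and $[M_2,2M_2]$ respectively. Then*
$$
\sum_{r,s}\alpha_r\beta_sU_l\bigl(\theta_p(\overline{brs})\bigr)\ll_l\|\alpha\|_2\|\beta\|_2\sqrt{M_1M_2}\,\Bigl(p^{-1/4}+M_1^{-1/2}+\frac{p^{1/4}\sqrt{\ln p}}{M_2^{1/2}}\Bigr).
$$

This is [4, Theorem 1.17], applied to a pull-back of the $l$-th symmetric power of the Kloosterman sheaf; see also [13].

**Lemma 4.** *Let $1<z\le Y$, $Y\ge2$, $m\le\sqrt Y$ and $(b,m)=1$. The sum of $\tau(r)^2$ over the integers $r\le Y$, $r\equiv b\pmod m$, all of whose prime factors exceed $z$, is*
$$
\ll\frac{Y}{\varphi(m)\ln Y}\Bigl(\frac{\ln Y}{\ln z}\Bigr)^4 .
$$

This is a special case of Shiu's theorem [17].

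**Lemma 5.** *Let $G$ be smooth, even, compactly supported and zero on $[-1,1]$. Put $h(t)=\int G(u)e^{itu}du$. Then*
$$
h(i/2)+\sum_{t_j>0}h(t_j)=\sum_{P}\sum_{k\ge1}\frac{G(k\ln NP)\ln NP}{(NP)^{k/2}-(NP)^{-k/2}}+2\sum_{m\ge1}\frac{\Lambda(m)}mG(2\ln m)+O\Bigl(\int|G|\Bigr).
$$
*For $T\ge2$ and $0<\delta\le2$, the number of $t_j$ with $|t_j-T|\le\delta$ is $\ll T(\delta+1/\ln T)$.*

These are consequences of Selberg's trace formula for $\Gamma$ and of Weyl's law with remainder $O(T/\ln T)$; see [7, vol. 2, ch. 11]. The terms of the trace formula that are not displayed are integrals of $G$ against functions bounded on $|u|\ge1$.

The sequence $L(1,n^2-4)$ is almost periodic. This was found by E. Bogomolny, F. Leyvraz and C. Schmit [2] and proved by M. Peter [14]. We need a version with a power saving. For $(a,d)=1$ put
$$
A(a/d)=\frac{S(a,a;d)}{d^2}\prod_{p\mid d}\Bigl(1-\frac1{p^2}\Bigr)^{-1},\qquad L_R(n)=\sum_{2\le d\le R}\ \sum_{a\bmod d}^*A(a/d)\,e(an/d),
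$$
and let
$$
r_R(n)=F(n)-F(n-1)-L_R(n).
$$

**Lemma 6.** *Let $I\subset[N,3N]$ consist of $H\ge N^{15/16}$ consecutive integers, and let $2\le R\le N^{1/25}$. Then $\langle|r_R|^2\rangle_I\ll R^{-1/2}$.*

**Proof.** Lemma 1 and the bound $E(x)\ll x^{3/4}$ give
$$
F(n)-F(n-1)=L(1,n^2-4)-1+O(n^{-1/2}).\tag{2}
$$
The substitution $r=n+2y$ shows that $\rho_q(n^2-4)$ counts the solutions of $y^2+ny+1\equiv0\pmod q$. Hence
$$
\rho_q(n^2-4)=\frac1q\sum_{l\bmod q}S(l,l;q)\,e(ln/q).
$$
We reduce the fractions $l/q$ and use $S(ak,ak;dk)=S(a,a;d)\,\varphi(dk)/\varphi(d)$. For $\operatorname{Re}s\ge3$ this gives
$$
L(s,n^2-4)=\sum_{d\ge1}\sum_{a\bmod d}^*A(a/d;s)\,e(an/d),
$$
where
$$
A(a/d;s)=\frac{\zeta(2s)}{\zeta(s+1)}\,\frac{S(a,a;d)}{d^{1+s}}\prod_{p\mid d}\bigl(1-p^{-1-s}\bigr)^{-1}.
$$
In particular, $A(a/d;1)=A(a/d)$, and this equals $1$ for $d=1$.

Put $V=N^{7/8}$ and
$$
A_V(a/d)=\frac1{2\pi i}\int_{(2)}A(a/d;1+w)\,\Gamma(w)V^w\,dw .
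$$
In the corresponding integral of $L(1+w,n^2-4)$ we move the contour to $\operatorname{Re}w=-\frac12$. By Lemma 1,
$$
L(1,n^2-4)=\sum_{d\ge1}\sum_{a\bmod d}^*A_V(a/d)\,e(an/d)+O(N^{-1/16+\varepsilon}).
$$
The lines $\operatorname{Re}w=-\frac13$ and $\operatorname{Re}w=2$ give, respectively,
$$
A_V(a/d)-A(a/d)\ll\frac{\tau(d)}{d^{3/2}}\Bigl(\frac dV\Bigr)^{1/3},\qquad A_V(a/d)\ll\frac{\tau(d)}{d^{3/2}}\Bigl(\frac Vd\Bigr)^{2}.
$$
By the large sieve inequality [10, ch. 7], the mean square over $I$ of the terms with $D<d\le2D$ is
$$
\ll(1+D^2/H)\,D^{-1+\varepsilon}\min\bigl(1,(V/D)^4\bigr).
$$
So the terms with $d>R$ have root mean square
$$
\ll R^{-1/2+\varepsilon}+(V^{1+\varepsilon}/H)^{1/2}\ll R^{-1/4}.
$$
Again by the large sieve, replacing $A_V$ by $A$ for $d\le R$ costs $O(V^{-1/3})$ in root mean square. Together with (2), this proves the lemma. ∎

## § 3. On the mean square of the sums $S(a,a;d)$

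The next two lemmas use known methods. The upper bound combines C. Hooley's use of twisted multiplicativity [8] with the Erdős–Shiu factorization [17]. In the lower bound we intersect three large sets of moduli, a device of P. Michel [13] and of É. Fouvry and P. Michel [5]. We give the proofs because we cannot afford to lose any unbounded factor.

**Lemma 7.** *Uniformly in $a$ and $R\ge2$,*
$$
\sum_{d\le R,\ (d,a)=1}\frac{\kappa(a,d)}d\ll\ln R .
$$

**Proof.** It is enough to show that the sum of $\kappa(a,d)$ over $D<d\le2D$, $(d,a)=1$, is $O(D)$ for large $D$.

Arrange the prime powers exactly dividing $d$ in increasing order of the primes. Write $d=mr$, where $m$ is the longest initial product not exceeding $D^{1/4}$. Let $p^\nu$ be the next prime power, so that $mp^\nu>D^{1/4}$.

If $p\le D^{1/16}$ and $p^\nu>D^{1/8}$, then $d$ has a squarefull divisor greater than $D^{1/8}$. Such $d$ contribute $O(D^{15/16+\varepsilon})$.

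Put $z_j=D^{1/j}$ and divide the other $d$ into classes. In class $16$ we have $p>z_{16}$. In class $j>16$ we have $z_j<p\le z_{j-1}$. In the latter case $m>D^{1/8}$, and $m$ has no prime factor above $z_{j-1}$.

By Lemma 2, $\kappa(a,d)\le\kappa(a\bar r,m)\tau(r)^2$. We split $r$ into progressions modulo $m$ and apply Lemma 4. Class $j$ then contributes
$$
\ll\frac{Dj^4}{\ln D}\sum_m\frac{g(m)}m ,
$$
where $m$ runs over the values possible in that class.

For $j=16$ the last sum is $O(\ln D)$. If $j>16$ and the class is not empty, then $z=z_{j-1}\ge2$. With $\sigma=1/(10\ln z)$ the sum is at most
$$
D^{-\sigma/8}\prod_{p\le z}\Bigl(1+\frac{p^\sigma}p+\sum_{\nu\ge2}\frac{(\nu+1)^2}{p^{\nu(1-\sigma)}}\Bigr)\ll e^{-j/80}\ln D .
$$
Summation over $j$ completes the proof. ∎

For large $Z$, let $\mathcal C=\mathcal C(Z)$ be the set of numbers $c=mp_1p_2p_3$, where $m\le Z^{1/200}$ is odd and squarefree, and $p_1,p_2,p_3$ are primes with
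$$
Z^{1/5}<p_1\le Z^{1/4},\qquad Z^{3/5}<p_2\le Z^{13/20},\qquad Z<p_3\le Z^{21/20}.
$$
Each $c\in\mathcal C$ is squarefree and satisfies $c\le Z^2$ and $c/p_3<Z/2$.

**Lemma 8.** *We have*
$$
\sum_{c\in\mathcal C}\frac{\kappa(1,c)}c\gg\ln Z .\tag{3}
$$
*Further, let $\sum'$ run over the solutions in $\mathcal C$ of $1/c_1+1/c_2=1/c_3+1/c_4$ with $\{c_1,c_2\}\ne\{c_3,c_4\}$. Then*
$$
{\sum}'\ \prod_{i=1}^4\frac{\tau(c_i)}{\sqrt{c_i}}\ll1 .\tag{4}
$$

**Proof.** Give $c$ the weight $w(c)=\kappa(\overline{p_1p_2p_3},m)/c$, and put $\theta_i(c)=\theta_{p_i}(\overline{c/p_i})$. By Lemma 2,
$$
\frac{\kappa(1,c)}c=w(c)\prod_{i=1}^3\bigl(2\cos\theta_i(c)\bigr)^2.\tag{5}
$$

We first find the total weight. Let
$$
\delta(m)=\max_{(b,m)=1}\Bigl|\sum_{p_3\equiv b\ (m)}\frac1{p_3}-\frac1{\varphi(m)}\sum_{p_3}\frac1{p_3}\Bigr| .
$$
The Bombieri–Vinogradov theorem gives $\sum_m\delta(m)\ll1$. For fixed $m,p_1,p_2$,
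$$
\sum_{p_3}\frac{\kappa(\overline{p_1p_2p_3},m)}{p_3}=g(m)\sum_{p_3}\frac1{p_3}+O\bigl(m\delta(m)\bigr).
$$
Each of the sums $\sum1/p_i$ is $\asymp1$, and $\sum_mg(m)/m\asymp\ln Z$ by Lemma 2. Hence $\sum_cw(c)\asymp\ln Z$.

Next fix $l\ge1$ and $i$, and consider $\sum_cw(c)U_l(\theta_i(c))$. Fix $m$ and $p_i$. Split the other two primes into dyadic ranges and into progressions modulo $m$. On each piece $\kappa(\overline{p_1p_2p_3},m)$ is a constant not exceeding $\tau(m)^2$.

We apply Lemma 3, taking for $s$ the larger of these two primes. For each $i$, the last factor in that lemma is $\ll Z^{-3/80}\sqrt{\ln Z}$. Therefore
$$
\sum_cw(c)U_l(\theta_i(c))\ll_lZ^{-1/30}\sum_{m\le Z^{1/200}}m\tau(m)^2=o(1).
$$
By Weyl's criterion, the distribution of each angle $\theta_i(c)$ under the normalized weights tends to $\frac2\pi\sin^2\theta\,d\theta$. This measure gives the set $|2\cos\theta|\le\frac14$ mass at most $1/(2\pi)<\frac14$. So for large $Z$, at least a quarter of the total weight lies on those $c$ for which all three numbers $|2\cos\theta_i(c)|$ exceed $\frac14$. Now (3) follows from (5).

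We turn to (4). The $c_i$ are squarefree, so a prime dividing one of them must divide another. Thus $c_1c_2c_3c_4$ is squarefull. Let $p$ be its largest prime factor; then $p>Z$.

Suppose that $p$ divides exactly two of the numbers, say $c_i=pb_i$ and $c_k=pb_k$. Multiply the equation by $p$ and reduce it modulo $p$. We get $b_i\equiv-b_k$ if $c_i$ and $c_k$ stand on the same side, and $b_i\equiv b_k$ otherwise. Since $0<b_i,b_k<p/2$, only the second case can occur, and then $c_i=c_k$. Such solutions have been excluded.

Hence $c_1c_2c_3c_4=p^3s$ or $p^4s$, with $s\le Z^8$ squarefull. The sum in (4) is therefore
$$
\ll Z^\varepsilon\sum_{p>Z}p^{-3/2}\sum_s s^{-1/2}\ll Z^{-1/2+2\varepsilon}.\qquad∎
$$

## § 4. The oscillation of $E(x)$ on short intervals

Let $I$ be as in Lemma 6, and suppose that it is divided into blocks of $K$ consecutive integers. Let $F_K(n)$ be the mean value of $F$ over the block containing $n$.

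The function $L_R(n)$ is the difference $\Phi_R(n)-\Phi_R(n-1)$, where
$$
\Phi_R(n)=\sum_{2\le d\le R}\ \sum_{a\bmod d}^*\frac{A(a/d)}{1-e(-a/d)}\,e(an/d)\ll R .
$$
Hence, for a block $B=\{b+1,\dots,b+K\}$ and $b\le n\le b+K$,
$$
\bigl|F(n)-F(b)-\Phi_R(n)+\Phi_R(b)\bigr|\le K\langle|r_R|\rangle_B.\tag{6}
$$

**Lemma 9.** *If $2\le K\le N^{1/100}$, then $\langle|F-F_K|^2\rangle_I\ll\ln K$.*

**Proof.** Take $R=K^4$. Among all constants, the mean value over a block gives the least mean square deviation. So (6) and Lemma 6 give
$$
\langle|F-F_K|^2\rangle_I\le2\langle|\Phi_R|^2\rangle_I+2K^2\langle|r_R|^2\rangle_I\ll\langle|\Phi_R|^2\rangle_I+1 .
$$
Choose the residues $a$ with $|a|\le d/2$. By the large sieve and Lemma 7,
$$
\langle|\Phi_R|^2\rangle_I\ll\sum_{a\ne0}\frac1{a^2}\sum_{d\le R,\ (d,a)=1}\frac{\kappa(a,d)}d\ll\ln K.\qquad∎
$$

**Lemma 10.** *Let $K$ exceed a suitable absolute constant, and let $K\le N^{1/100}$. Then all the blocks $B$, apart from a proportion $O(K^{-1/16})$ of them, satisfy*
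$$
\langle|F-F_K|^{4/3}\rangle_B\gg(\ln K)^{2/3}.
$$

**Proof.** Take $R=K^{1/4}$ and $Z=K^{1/200}$. By Lemma 6, we have $\langle|r_R|\rangle_B\le R^{-1/8}$ for all but a proportion $O(R^{-1/4})$ of the blocks. Fix such a block and put $f=F-\langle F\rangle_B$. By (6),
$$
f(n)\ll KR^{-1/8}\qquad(b\le n\le b+K).\tag{7}
$$
For $c\in\mathcal C(Z)$ let $\beta_c=A(1/c)/(1-e(-1/c))$. Then $|\beta_c|^2\asymp\kappa(1,c)/c\ll1$, and (3) gives
$$
Q:=\sum_{c\in\mathcal C}|\beta_c|^2\gg\ln K.
$$
With the bar now denoting complex conjugation, define
$$
Y(n)=\sum_{c\in\mathcal C}\overline{\beta_c}\,e(-n/c),\qquad U(n)=\sum_{c\in\mathcal C}\frac{\overline{\beta_c}\,e(-n/c)}{1-e(-1/c)} .
$$
Then $Y(n)=U(n)-U(n+1)$, and the moduli of the coefficients of $U$ have sum $O(Z^4)$. Summation by parts gives
$$
\sum_{n\in B}f(n)Y(n)=\sum_{n\in B}\bigl(L_R(n)+r_R(n)\bigr)U(n)+f(b)U(b+1)-f(b+K)U(b+K+1).
$$

Every $c\in\mathcal C$ is at most $R$. A fraction $a/d\not\equiv1/c\pmod1$ with $d\le R$ is at distance at least $(RZ^2)^{-1}$ from $1/c$ modulo one. Also $\sum_{d\le R}\sum_a^*|A(a/d)|\ll R$. Hence
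$$
\langle L_R(n)e(-n/c)\rangle_B=A(1/c)+O(R^2Z^2/K).
$$
Using (7), we obtain
$$
\langle fY\rangle_B=Q+O\bigl(Z^4R^{-1/8}+Z^6R^2/K\bigr)=Q+O(K^{-1/100}).\tag{8}
$$

In the expansion of $|Y|^4$, every non-zero frequency has modulus between $Z^{-8}$ and $\frac12$. These frequencies contribute $O(Z^{16}/K)$ to the mean value over $B$. The zero frequency is estimated by (4). Thus
$$
\langle|Y|^4\rangle_B\le2Q^2+O(1).
$$
By (8) and Hölder's inequality, $Q\ll\langle|f|^{4/3}\rangle_B^{3/4}\,Q^{1/2}$. The lemma follows. ∎

We pass from these two moments to the first moment by interpolation. The same step is used for the increments of the argument of $\zeta(s)$ in [12, Theorem 3].

**Theorem 1.** *There is an absolute constant $c_1>0$ such that, for every remainder $E^*$, all sufficiently large $x$ and $x^{0.97}\le y\le x$,*
$$
\int_x^{x+y}|E^*(w)|\,dw\ge c_1y\sqrt{x\ln x}.
$$

**Proof.** Let $N=[\sqrt x]$ and $K=[N^{1/100}]$. The integers $n$ with $[x_n,x_{n+1})\subset[x,x+y]$ lie in $[N,3N]$. After removing fewer than $K$ of them, we obtain a union $I$ of consecutive blocks. Its length is $H\asymp y/\sqrt x$, so that $H\ge N^{15/16}$.

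Put $f=F-F_K$. By Hölder's inequality,
$$
\langle|f|^{4/3}\rangle_I\le\langle|f|\rangle_I^{2/3}\langle f^2\rangle_I^{1/3}.
$$
Lemmas 9 and 10 therefore give $\langle|f|\rangle_I\gg\sqrt{\ln N}$. Since $\langle|f|\rangle_I\le2\langle|F|\rangle_I$, the theorem follows from (1). ∎

Lemma 10 holds on almost every block and for a wide range of $K$. This allows us to show that small values of $E^*$ are rare.

**Theorem 2.** *Let $E^*$ be a remainder, and let $\Phi(x)\to\infty$. Then the set of $x\in[X,2X]$ with*
$$
|E^*(x)|\le\frac{\sqrt{x\ln x}}{\Phi(x)}
$$
*has measure $o(X)$.*

**Proof.** By (1), it suffices to prove the following. For every $\alpha\in(0,1)$ there is $\eta>0$ such that, for large $N$, the inequality $|F(n)|\le\eta\sqrt{\ln N}$ has at most $2\alpha N$ solutions in $[N,2N]$.

We shall choose a small $\xi>0$ and a large integer $J$, depending only on $\alpha$. Put $\eta=\xi^{J/2}$. For $0\le j\le J$, let $K_j$ be the largest power of $2$ not exceeding $N^{\xi^j/100}$. Cover $[N,2N]$ by the shortest run $I$ of $K_0$-blocks starting at $N$. Divide each $K_j$-block into $K_{j+1}$-blocks. All mean values and densities below refer to $I$.

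Suppose that the set $\mathcal A=\{n\in I:|F(n)|\le\eta\sqrt{\ln N}\}$ has density at least $\alpha$. Let $a_j(n)$ be the density of $\mathcal A$ in the $K_j$-block containing $n$. The differences $a_{j+1}-a_j$ are mutually orthogonal. Hence for some $j<J$,
$$
\langle(a_{j+1}-a_j)^2\rangle\le1/J .\tag{9}
$$
Fix this $j$, and write $\lambda=\sqrt{\ln K_j}$ and $F'=F_{K_{j+1}}$.

Lemma 9 gives $\langle(F-F')^2\rangle\ll\xi\lambda^2$. Also $\eta^2\ln N\ll\xi\lambda^2$. Since $F'$ is constant on $K_{j+1}$-blocks,
$$
\langle a_{j+1}F'^2\rangle=\langle1_{\mathcal A}F'^2\rangle\le2\eta^2\ln N+2\langle(F-F')^2\rangle\ll\xi\lambda^2 .
$$
Consequently,
$$
\langle a_{j+1}F^2\rangle\ll\xi\lambda^2.\tag{10}
$$

Let $\mathcal D=\{a_j\ge\alpha/2\}$ and $\mathcal E=\{|a_{j+1}-a_j|>\alpha/4\}$. The set $\mathcal D$ is a union of $K_j$-blocks and has density at least $\alpha/2$. By (9), the density of $\mathcal E$ is at most $16/(J\alpha^2)$. By (10),
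$$
\langle1_{\mathcal D\setminus\mathcal E}F^2\rangle\ll\xi\lambda^2/\alpha.\tag{11}
$$

Choose $n$ uniformly in $I$, and then $n'$ uniformly in the $K_j$-block of $n$. Consider the random variable
$$
T=1_{\mathcal D}(n)\bigl(F(n)-F(n')\bigr).
$$
For large $N$, Jensen's inequality and Lemma 10 give
$$
\|T\|_{4/3}\ge\|1_{\mathcal D}(F-F_{K_j})\|_{4/3}\gg\alpha^{3/4}\lambda .
$$

We now bound this norm from above. By (11), the part of $T$ on which neither $n$ nor $n'$ lies in $\mathcal E$ has norm $O(\lambda\sqrt{\xi/\alpha})$. The complementary event has probability $O(1/(J\alpha^2))$, and $\|T\|_2\ll\lambda$ by Lemma 9. By Hölder's inequality, the part of $T$ on that event has $L^{4/3}$-norm $O(\lambda(J\alpha^2)^{-1/4})$. Therefore
$$
\alpha^{3/4}\ll(\xi/\alpha)^{1/2}+(J\alpha^2)^{-1/4},
$$
with an absolute constant. This is false when $\xi$ is small enough and $J$ is large enough. So $\mathcal A$ has density less than $\alpha$, as required. ∎

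**Corollary.** *For each fixed $C$, the set of $x$ with $|E(x)|\le C\sqrt x$ has natural density zero, and hence logarithmic density zero. Thus $E(x)/\sqrt x$ has no limiting distribution on $\mathbb R$ in either sense. Any two remainders have the same sign for almost all $x$.*

In view of Lemma 12 below, the last assertion means that the squares of prime geodesics almost never affect the sign of $\pi_\Gamma(x)-\operatorname{li}x$.

## § 5. On the number of sign changes

Fix a smooth function $\omega\ge0$ supported in $[-1,1]$, with $\int\omega=1$ and $\omega\ge\frac12$ on $[-\frac12,\frac12]$. For $M\ge2$ put $\omega_M(u)=M\omega(Mu)$. Let $s_j=\frac12+it_j$, and define
$$
b_j=\frac1{s_j}\int\omega(w)e^{s_jw/M}dw,\qquad \Sigma_M(v)=\sum_{t_j>0}b_je^{it_jv}.
$$
Integration by parts shows that $b_j\ll t_j^{-1}(1+t_j/M)^{-4}$.

**Lemma 11.** *Uniformly in $M\ge2$ and $v\ge3$,*
$$
\int E(e^u)\,\omega_M(u-v)\,du=e^{v/2}\bigl(2\operatorname{Re}\Sigma_M(v)+O(1)\bigr).\tag{12}
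$$
*Moreover, $\Sigma_M(v)\ll M$, and for any $v_0$ and $\ell\ge\frac12$,*
$$
\frac1\ell\int_{v_0}^{v_0+\ell}|\Sigma_M(v)|^2dv\ll\frac M\ell+\frac M{\ln M}.\tag{13}
$$

**Proof.** Let $\chi$ be a fixed smooth function, equal to $0$ for $u\le1$ and to $1$ for $u\ge\frac32$. Note that $\ln x_3>\frac32$. Put $\chi_1(u)=\int_u^\infty\omega_M(w-v)\,dw$. We apply Lemma 5 to
$$
G(u)=e^{|u|/2}\chi(|u|)\chi_1(|u|).
$$
The sum over $P$ and $k$ equals $\int\Psi(e^u)\omega_M(u-v)\,du+O(v)$. The other two terms on the right are $O(e^{v/2})$. On the left, integration by parts gives
$$
h(i/2)=\int e^u\omega_M(u-v)\,du+O(v),\qquad h(t_j)=2\operatorname{Re}\bigl(b_je^{s_jv}\bigr)+O(t_j^{-4}).
$$
This proves (12).

The bound $\sum|b_j|\ll M$ follows from the second part of Lemma 5. For (13), we majorize the indicator of $[v_0,v_0+\ell]$ by a multiple of a Fejér kernel whose Fourier transform is supported in $[-1/\ell,1/\ell]$. The left side of (13) is then
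$$
\ll\sum_{|t_j-t_k|\le1/\ell}|b_jb_k|\ll\sum_j|b_j|^2t_j\Bigl(\frac1\ell+\frac1{\ln t_j}\Bigr)\ll\frac M\ell+\frac M{\ln M}.\qquad∎
$$

**Lemma 12.** *The function $(\pi_\Gamma(x)-\operatorname{li}x)\ln x$ is a remainder.*

**Proof.** Let $v=\ln x$ and $E_1(v)=\int_0^vE(e^u)\,du$. Take $M=e^{v/2}$ and integrate (12) from $3$ to $v$. The left side becomes $E_1(v)+O(e^v/M)$. Since $\sum|b_j|/t_j\ll\ln M$, we get $E_1(v)\ll ve^{v/2}$.

The terms with $k\ge2$ contribute $O(\sqrt x)$ to $\Psi(x)$. Partial summation therefore gives
$$
\pi_\Gamma(x)-\operatorname{li}x=\frac{E(x)}{\ln x}+\int_1^v\frac{E(e^u)}{u^2}\,du+O\Bigl(\frac{\sqrt x}{\ln x}\Bigr).
$$
Integrating by parts and using the bound for $E_1$, we find that the integral is $O(\sqrt x/\ln x)$. ∎

**Theorem 3.** *There are absolute positive constants $C$, $c_2$, $c_3$ with the following properties. Let $E^*$ be any remainder, and let $X$ be sufficiently large. Then:*

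*(a) $E^*$ changes sign on $[X,\,X+CX/\sqrt{\ln X}]$;*

*(b) $E^*$ has at least $c_2\ln X$ sign changes on $[X,2X]$;*

*(c) $E^*$ has at least $c_3(\ln X)^2\ln\ln X$ sign changes on $[2,X]$.*

*In particular, these statements hold for $\Psi(x)-x$ and for $\pi_\Gamma(x)-\operatorname{li}x$.*

**Proof.** Let $v$ be large and $2\le M\le v^2$. Call $[v-1/M,\,v+1/M]$ the window at $v$. If $E^*(e^u)$ does not change sign on this window, then Theorem 1 gives
$$
\Bigl|\int E^*(e^u)\omega_M(u-v)\,du\Bigr|=\int|E^*(e^u)|\,\omega_M(u-v)\,du\gg e^{v/2}\sqrt v .
$$
Formula (12) remains true with $E^*$ in place of $E$. So there is an absolute constant $c_4>0$ such that
$$
|\Sigma_M(v)|<c_4\sqrt v\quad\Longrightarrow\quad E^*(e^u)\text{ changes sign on the window at }v.\tag{14}
$$

For (a), take $M=c\sqrt{\ln X}$ with a small constant $c>0$, and $v=\ln X+1/M$. Since $\Sigma_M(v)\ll M$, the hypothesis of (14) holds.

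For the other two assertions, suppose that the hypothesis of (14) holds on at least half of an interval of length $\ell$. Among these points $v$ we can select at least $\ell M/8$ with pairwise disjoint windows. Each window contains values of both signs. This gives at least $\ell M/8$ sign changes.

For (b), take the interval $[\ln X+0.05,\ \ln X+0.55]$ and $M=c\ln X$. For (c), take the interval $[\frac12\ln X,\frac34\ln X]$ and $M=c\ln X\ln\ln X$. In both cases (13) shows that the mean square of $\Sigma_M$ is $O(c\ln X)$. If $c$ is small enough, Chebyshev's inequality gives the hypothesis of (14) on at least half of the interval. All the windows lie in the required ranges, and the theorem follows. ∎

**Remark.** Theorem 1 would allow $M$ in (14) to be a small power of $e^v$. The restriction to logarithmic $M$ comes only from (13), which has to allow for large clusters of eigenvalues. Suppose that the left side of (13), with $\ell=\frac12$, were $O(\ln M)$ for $M$ up to a fixed power of $e^{v_0}$. Then the same proof would give $X^{c}$ sign changes on $[X,2X]$ for some $c>0$. We have not proved such a bound.
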